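# Boundedly many set variables determine every countable structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Egrot and Hirsch that a fixed number of colours distinguishes any two non-isomorphic finite digraphs in the Seurat game. The result extends to countable structures of any bounded arity. It follows that every first-order sentence is equivalent to a monadic second-order sentence whose number of variables depends only on the arity of the signature. For relation algebras, Lyndon's conditions can be written with 61 variables. Hence one 61-variable theory defines representability for all finite algebras and all canonical extensions. The main tool is a structure theorem for colourings of automorphism groups.

## 1. Introduction

The *Seurat game* $\mathbf G^k(G,H)$ is played on two digraphs, loops allowed, with $k$ colours. In each round ∀ chooses a colour and erases it from both digraphs. He then applies it to a set of vertices of one digraph, and ∃ applies it to a set of vertices of the other. The *palette* of a vertex is the set of colours it carries. Player ∀ wins if at some point

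- **(C1)** a palette occurs in one digraph but not in the other, or
- **(C2)** an ordered pair of palettes occurs on an edge in one digraph but not in the other.

Egrot and Hirsch [6, Conjecture 1.1] conjectured that, for some fixed $k$, ∀ wins on every pair of non-isomorphic finite digraphs.

The game comes from a problem of Hirsch and Hodkinson [10, Problem 17.4]: can the class RRA of representable relation algebras be axiomatised by first-order sentences with a bounded number of variables? The proposed route to a negative answer [10, p. 625], corrected in [8], needs counterexamples to the conjecture.

### Previous results

Egrot and Hirsch [6] proved that three colours suffice *if* the reconstruction conjecture holds, in its degree-associated form for digraphs. They showed that two colours suffice for the Stockmeyer pairs and for the Cai–Fürer–Immerman pairs over complete graphs on at least four vertices. Their unconditional bound for $n$ vertices is $\lceil\log_2 n\rceil$, and I know of no later improvement. First-order logic, even with counting, needs $\Omega(n)$ variables [2].

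RRA has no finite axiomatisation [13], no equational axiomatisation with boundedly many variables [11], and no axiomatisation of bounded quantifier depth [7]. If variables range only over atoms, no bounded number of them separates the finite representable algebras from the finite non-representable ones [7]. That paper leaves open whether boundedly many variables over arbitrary elements distinguish all finite relation algebras.

### New results

Throughout, $r\ge2$. An *$r$-ary structure* is a relational structure whose relations have arities between $1$ and $r$. Variables may be reused.

**Theorem A.** *Player ∀ wins $\mathbf G^{22}(G,H)$ whenever $G,H$ are non-isomorphic finite digraphs. He wins $\mathbf G^{43}(G,H)$ whenever they are non-isomorphic countable digraphs, even if he may colour only finite sets.*

Theorems 3.2 and 4.3 give the versions for every arity.

**Theorem B.** *There is $N_r=O(r\log r)$, with $N_2=43$ and $N_3=61$, such that every first-order sentence about $r$-ary structures is equivalent to a monadic second-order sentence with at most $N_r$ set variables and $r$ individual variables. The translation is computable. It is correct on all structures, whether set quantifiers range over all subsets or only over finite subsets.*

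**Theorem C.** *For every first-order sentence $\varphi$ about atom structures there is a 61-variable sentence $\varphi^*$ in the language of relation algebras such that*
$$\mathfrak A\models\varphi^*\iff \operatorname{At}\mathfrak A\models\varphi$$
*for all atomic relation algebras $\mathfrak A$. Consequently:*

1. *Each finite relation algebra is defined up to isomorphism by one 61-variable sentence.*
2. *The elementary closure of the class of completely representable relation algebras is axiomatised by a recursively enumerable set $\Lambda$ of 61-variable sentences.*
3. *A relation algebra is representable if and only if its canonical extension satisfies $\Lambda$. In particular, a finite relation algebra is representable if and only if it satisfies $\Lambda$.*

Theorem A shows that the strategy of [8, 10] cannot succeed. Theorem C rules out more. If $\mathfrak A$ is completely representable, or is an ultraproduct of such algebras, then every algebra with the same 61-variable theory as $\mathfrak A$ is representable.

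I do **not** settle the finite-variable problem for the whole of RRA. The remaining case concerns representable algebras that are non-atomic or fail a Lyndon condition. I also do not decide whether two or three colours suffice.

The proofs rest on a theorem about permutation groups. A *tree structure* is a finite set with unary relations and a chain of equivalence relations $E_0\supseteq\dots\supseteq E_h$, where $E_0$ is universal and $E_h$ is equality.

A group $\Gamma\le\operatorname{Sym}(\Omega)$ is *$r$-closed* if it contains every permutation that agrees, on each set of at most $r$ points, with some element of $\Gamma$. Automorphism groups of $r$-ary structures are $r$-closed. So is the stabiliser $\Gamma_\chi$ of a colouring $\chi$ in an $r$-closed group.

**Theorem D.** *Let $\Gamma$ be an $r$-closed group on a finite set $\Omega$, and let $d=\max(8,r+1)$. There is a colouring $\chi:\Omega\to[2d^2]$ such that $\Gamma_\chi$ is the full automorphism group of a tree structure on $\Omega$.*

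Earlier work obtains trivial or small stabilisers for primitive, semiprimitive and solvable groups [1, 3, 4, 5, 14, 15]. Theorem D places no restriction on primitivity or on composition factors. Its only deep input is the following result, which depends on the classification of finite simple groups.

**Fact** (Seress [15, Theorem 2] and Dolfi [5, Lemma 1]; see [4, §1]). *Every finite primitive permutation group that does not contain the alternating group has a 4-colouring with trivial stabiliser.*

We fix the constants
$$c_r=\lceil\log_2(2d^2)\rceil,\qquad k_1=3,\qquad k_r=k_{r-1}+2c_r+4,\qquad K_r=k_r+2c_r+7,$$
and $N_r=K_r+1$. Thus $c_2=c_3=7$, $k_2=21$, $k_3=39$, $K_2=42$ and $K_3=60$. The colouring in Theorem D can be encoded by $c_r$ subsets of $\Omega$.

## 2. Proof of Theorem D

All groups in this section act on finite sets. A *giant* is a group on a set $\Delta$, with $|\Delta|>d$, that contains $\operatorname{Alt}(\Delta)$. Every primitive group that is not a giant has a $d$-colouring with trivial stabiliser: use distinct colours if the degree is at most $d$, and the Fact otherwise.

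Call a group $H$ on $\Delta$ *breakable* if there are a colouring $\sigma:\Delta\to[d]$ and an $H_\sigma$-invariant partition of $\Delta$ such that

- each part has at least two points, and
- no part contains two points of the same $H_\sigma$-orbit.

If $|\Delta|\ge2$ and some $d$-colouring has trivial stabiliser, then $H$ is breakable, using a single part.

**Lemma 2.1.** *Let $H\le\operatorname{Sym}(\Delta)$.*

*(a) If $H$ has a transitive minimal normal subgroup $N$, then either $H$ is breakable, or $|\Delta|>d$ and $N=\operatorname{Alt}(\Delta)$.*

*(b) Suppose $H$ has a normal subgroup $T\cong A_n$, with $n>d$, that has at least two orbits, all of size $n$. Then $H$ is breakable.*

Part (a) follows from [4]. We include a short proof using the colourings from that paper.

*Proof.* (a) Choose an invariant partition into $n\ge2$ blocks, of size $b$, on which $H$ acts primitively. Let $K$ be the kernel of this action. Since $N$ is transitive, $N\not\le K$, so $N\cap K=1$. Thus $K$ centralises a transitive group, and only its identity fixes a point.

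If $b=1$, then $H$ is primitive. It is breakable unless it is a giant, in which case $N=\operatorname{Alt}(\Delta)$. Assume now that $b\ge2$.

Suppose $H/K$ is not a giant. Choose a $d$-colouring of the blocks with trivial stabiliser in $H/K$. Give each point the colour of its block, and then change the colour of one point $x$. An element preserving this colouring fixes the unique non-monochromatic block, and fixes $x$. It therefore preserves the colouring of the blocks. So it lies in $K$ and is the identity.

Suppose $H/K$ is a giant. The image of $N$ is a minimal normal subgroup of $H/K$, so $N\cong A_n$. The stabiliser of a block in $N$ is isomorphic to $A_{n-1}$ and is transitive on that block. Hence $b\ge n-1$. Colour exactly $i-1$ points of the $i$th block red, and all other points blue. An element preserving this colouring lies in $K$ and fixes the red point of the second block. Again it is the identity.

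(b) Since $n>6$, the action of $T$ on each orbit is the natural one. So each subgroup of index $n$ in $T$ is the stabiliser of exactly one point in each orbit. The partitions "same $T$-orbit" and "same stabiliser in $T$" therefore make $\Delta$ a grid with both sides at least 2. The group $H$ preserves both partitions.

Name them rows and columns so that there are no more rows than columns. Colour exactly $i$ points of the $i$th row red, and all other points blue. The stabiliser fixes each row, so the partition into columns shows that $H$ is breakable. ∎

For a group $G$, call a set *plain* if $G$ contains the transposition of any two of its points that lie in the same $G$-orbit.

**Lemma 2.2.** *Let $\Gamma\le\operatorname{Sym}(\Omega)$ be non-trivial and $r$-closed. There are a non-empty $\Gamma$-invariant set $W$, a colouring $\sigma:W\to[d]$, and a $\Gamma_\sigma$-invariant partition of $W$ into sets of size at least two that are plain for $\Gamma_\sigma$.*

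*Proof.* Call a non-empty set $\Delta$ a *block* if its $\Gamma$-translates are equal or disjoint. It need not lie in one orbit. Write $\Gamma^\Delta$ for the group induced on $\Delta$ by its setwise stabiliser. A block of $\Gamma^\Delta$ is a block of $\Gamma$.

Suppose first that $\Gamma^\Delta$ is breakable for some block $\Delta$. Let $g_1\Delta,\dots,g_m\Delta$ be its distinct translates, and let $W$ be their union. Transport the colouring and partition of $\Delta$ by each $g_i$. This gives a colouring $\sigma$ and a partition of $W$.

If $g\in\Gamma_\sigma$ maps $g_i\Delta$ to $g_j\Delta$, then $g_j^{-1}gg_i$ preserves $\Delta$ and its colouring. So $g$ preserves the partition and cannot map a point to a different point of the same part. All parts are therefore plain.

Assume from now on that no $\Gamma^\Delta$ is breakable. Let $N$ be a minimal normal subgroup of $\Gamma$. Let $O$ be any $N$-orbit with $|O|\ge2$; it is a block.

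*Step 1: $N$ is non-abelian.* Choose a block $\Delta\subseteq O$ that is minimal subject to $|\Delta|\ge2$. Then $\Gamma^\Delta$ is primitive, so it is a giant. The stabiliser of $\Delta$ in $N$ induces a transitive normal subgroup of this giant, and such a subgroup is non-abelian. Hence $N=T_1\times\dots\times T_t$, with non-abelian simple factors permuted by $\Gamma$.

*Step 2: $N$ induces $\operatorname{Alt}(O)$ on $O$, and $|O|>d$.* Put $H=\Gamma^O$. Choose a minimal normal subgroup $L$ of $H$ inside the induced group $N^O$. As $N^O$ is a product of non-abelian simple groups, $N^O=L\times L'$ for some $L'$.

Let $\Delta\subseteq O$ be an $L$-orbit; it is a block. The group $L'$ centralises $L$ and permutes the $L$-orbits transitively. So $L$ is faithful on $\Delta$, and $H=L'H_\Delta$. It follows that any subgroup of $L$ normalised by $H_\Delta$ is normal in $H$. Thus $L$ induces a transitive minimal normal subgroup of $\Gamma^\Delta$.

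By Lemma 2.1(a), $L\cong A_n$ with $n=|\Delta|>d$. By Lemma 2.1(b), applied to $H$, we have $\Delta=O$. Finally, $L'$ centralises $\operatorname{Alt}(O)$, so $L'=1$.

*Step 3: conclusion.* By Step 2, exactly one factor $T_i$ acts non-trivially on each non-trivial $N$-orbit. The supports of the $T_i$ are therefore disjoint, and the support $\Sigma$ of $T_1$ is a block. Moreover $T_1\cong A_n$ with $n>d$, it is normal in $\Gamma^\Sigma$, and all its orbits on $\Sigma$ have size $n$.

By Lemma 2.1(b) there is only one such orbit. So $\Gamma$ contains $\operatorname{Alt}(\Sigma)$, acting trivially outside $\Sigma$. Since $|\Sigma|\ge r+2$, a transposition in $\Sigma$ agrees on any $r$ points with an element of $\operatorname{Alt}(\Sigma)$. As $\Gamma$ is $r$-closed, $\operatorname{Sym}(\Sigma)\le\Gamma$. Take the translates of $\Sigma$ as the parts, let $W$ be their union, and let $\sigma$ be constant. ∎

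To prove Theorem D we contract each part to a point. As is usual for wreath products, a colouring of a part then serves as a single colour for the quotient. Each part has at least two points, so the number of available colours is roughly squared. This pays for $\sigma$.

*Proof of Theorem D.* Induct on $|\Omega|$. If $\Gamma=1$, use a tree structure in which every point has its own unary relation.

Otherwise apply Lemma 2.2 and put $G=\Gamma_\sigma$. Extend the partition of $W$ by singletons to a partition $\mathcal B$ of $\Omega$. Let $\bar G$ be the group induced by $G$ on $\mathcal B$.

Let $K$ consist of all permutations that fix each part and each $G$-orbit setwise. Since the parts are plain, $K\le G$. Consequently:

> (∗) A permutation belongs to $G$ if it preserves each $G$-orbit, permutes the parts, and induces an element of $\bar G$.

We check that $\bar G$ is $r$-closed. Suppose $\bar g\in\operatorname{Sym}(\mathcal B)$ agrees with an element of $\bar G$ on each set of at most $r$ parts. For each part $\beta$, choose a bijection $\beta\to\bar g\beta$ preserving $G$-orbits. Together these form a permutation $g$ of $\Omega$.

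Given at most $r$ points, choose $\gamma\in G$ that agrees with $\bar g$ on the parts containing them. On those parts, $\gamma^{-1}g$ agrees with an element of $K$. So $g$ agrees with an element of $G$ on the given points. Since $G$ is $r$-closed, $g\in G$, and hence $\bar g\in\bar G$.

As $|\mathcal B|<|\Omega|$, induction gives a colouring $\bar\chi:\mathcal B\to[2d^2]$ and a tree structure $\bar T$ with $\bar G_{\bar\chi}=\operatorname{Aut}(\bar T)$.

For each $s\ge2$, there are at least $\binom{2d+1}{2}>2d^2$ multisets of size $s$ over $[2d]$. So we can choose $\tau:W\to[2d]$ such that the multiset of its values on a part $\beta\subseteq W$ determines $\bar\chi(\beta)$. Identify $[d]\times[2d]$ with $[2d^2]$, and set
$$\chi(x)=\begin{cases}(\sigma(x),\tau(x))&x\in W,\\ \bar\chi(\{x\})&x\notin W.\end{cases}$$

Since $W$ is $\Gamma$-invariant, each element of $\Gamma_\chi$ lies in $G$ and preserves $\bar\chi$. Together with (∗), this shows that $\Gamma_\chi$ consists exactly of the permutations that preserve $\chi$ and each $G$-orbit, permute the parts, and induce an automorphism of $\bar T$.

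This is the automorphism group of a tree structure. To obtain it, pull $\bar T$ back to $\Omega$, append equality to the chain, and add the colour classes and the $G$-orbits as unary relations. ∎

## 3. Finite structures

We use one notion that covers both games and logical equivalence. A point $a$ is identified with $\{a\}$.

**Definition.** Let $A,B$ have the same signature. A *$k$-system* between them is a relation $\sim$ between $j$-tuples of finite subsets of $A$ and $j$-tuples of finite subsets of $B$, for $0\le j\le k$. It must relate the empty tuples and satisfy the following conditions.

- **(S1)** It is preserved by permuting, deleting and repeating coordinates on both sides, within length $k$.
- **(S2)** If $\bar X\sim\bar Y$ has length less than $k$, then for each finite $X\subseteq A$ there is $Y$ with $(\bar X,X)\sim(\bar Y,Y)$, and symmetrically.
- **(S3)** If $\bar X\sim\bar Y$, then $|t(\bar X)|=|t(\bar Y)|$ for every term $t$ in $\cup,\cap,\setminus$.
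- **(S4)** If $\bar a\sim\bar b$ are tuples of points and $R$ is a relation of that arity, then $\bar a\in R^A\iff\bar b\in R^B$.

Write $A\langle U,\bar P\rangle$ for the substructure on $U$, expanded by the unary relations $P_i\cap U$.

Suppose $(U,\bar P)\sim(V,\bar Q)$ has length $p$. For tuples of subsets of $U$ and $V$, define
$$\bar X\approx\bar Y\iff(U,\bar P,\bar X)\sim(V,\bar Q,\bar Y).$$
This is a $(k-p)$-system between $A\langle U,\bar P\rangle$ and $B\langle V,\bar Q\rangle$. We call it the *restriction* of $\sim$ at that position.

**Lemma 3.1.** *Two tree structures with a 3-system between them are isomorphic.*

*Proof.* Write $[a]_i$ for the substructure on the $E_i$-class of $a$. We show by downward induction on $i$ that $a\sim b$ implies $[a]_i\cong[b]_i$. For $i=h$ this follows from (S4).

Let $i<h$ and fix an isomorphism type $\theta$. Let $X_\theta$ be the set of $x\in[a]_i$ for which $[x]_{i+1}$ has type $\theta$. Define $Y_\theta\subseteq[b]_i$ likewise. Choose $Y$ with $(a,X_\theta)\sim(b,Y)$.

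Each $y\in Y$ has a partner $x\in X_\theta$ with $(a,X_\theta,x)\sim(b,Y,y)$. By (S4) and induction, $y\in Y_\theta$. Thus $|X_\theta|=|Y|\le|Y_\theta|$, and equality holds by symmetry.

So $[a]_i$ and $[b]_i$ contain equally many $E_{i+1}$-classes of each type, and are isomorphic. The case $i=0$ proves the lemma. ∎

**Theorem 3.2.** *Two finite $r$-ary structures with a $k_r$-system between them are isomorphic.*

*Proof.* Induct on $r$. Put $c=c_r$, and let $\sim$ be the system between $A$ and $B$. We prove the following by a second induction, on $|U|$.

> **Claim.** If $(U,\bar X)\sim(V,\bar Y)$ and $\bar X$ has length at most $c+2$, then $A\langle U,\bar X\rangle\cong B\langle V,\bar Y\rangle$.

This suffices. Indeed, (S2) and (S3) give $|A|=|B|$, and then $(A)\sim(B)$.

The Claim is trivial for $U=\emptyset$. Otherwise choose $u\in U$ and put $U'=U\setminus\{u\}$. Theorem D gives a $c$-tuple $\bar C$ of subsets of $U'$ and a tree structure $T$ on $U'$ such that
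$$\operatorname{Aut}A\langle U',\bar C\rangle=\operatorname{Aut}(T).\tag{1}$$
By (S1)–(S3), there are $v\in V$ and $\bar D$ such that, with $V'=V\setminus\{v\}$,
$$(U',u,\bar X,\bar C)\sim(V',v,\bar Y,\bar D).\tag{2}$$
This position has length at most $2c+4$. Restriction therefore gives a $k_{r-1}$-system $\approx$ on $U'$ and $V'$.

The Claim for $U'$ gives an isomorphism $f:A\langle U',\bar C\rangle\to B\langle V',\bar D\rangle$. Let $f(T)$ be the image of $T$ on $V'$. We show that $\approx$ satisfies (S4) for three kinds of relations.

*The relations of $T$ and $f(T)$.* Suppose $(a_1,a_2)\approx(b_1,b_2)$. Then
$$(U',\bar C,a_1,a_2)\sim(V',\bar D,b_1,b_2).$$
The Claim for $U'$ gives an isomorphism $g:A\langle U',\bar C\rangle\to B\langle V',\bar D\rangle$ with $g(a_i)=b_i$. By (1), $f^{-1}g\in\operatorname{Aut}(T)$. So $g$ is an isomorphism $T\to f(T)$, and the two pairs satisfy the same relations. For unary relations, repeat the coordinate.

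*The unary relations $X_i\cap U'$ and $Y_i\cap V'$.* These are covered by (2) and (S3).

*The links of $u$ and $v$.* A *link* of $u$ is a relation on $U'$ obtained from a relation of $A$ by putting $u$ in some, but not all, argument places. It has arity at most $r-1$. Corresponding links of $u$ and $v$ satisfy (S4) for $\approx$, by (2) and conditions (S1) and (S4) for $\sim$.

Let $A'$ and $B'$ be the structures on $U'$ and $V'$ that have only these three kinds of relations. If $r=2$, they are tree structures and Lemma 3.1 applies. If $r\ge3$, they are $(r-1)$-ary and the induction on $r$ applies. In both cases there is an isomorphism $e:A'\to B'$.

Now $f^{-1}e\in\operatorname{Aut}(T)$. By (1), $e$ also preserves the original relations on $U'$. It preserves the links and the distinguished sets as well. By (2), $u$ and $v$ lie in corresponding distinguished sets, and the constant tuples $(u,\dots,u)$ and $(v,\dots,v)$ satisfy the same relations. Extending $e$ by $u\mapsto v$ proves the Claim. ∎

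## 4. Infinite structures

Theorem 3.2 provides isomorphisms between finite pieces of two structures. These need not be compatible with each other. We show that boundedly many finite sets force compatibility, up to an automorphism of the whole structure. Put $c=c_r$.

**Lemma 4.1.** *Let $D$ be a finite $r$-ary structure and let $S\subseteq D$ have size $s$. There is a $(c+1)$-tuple $\bar C$ of subsets of $D$ such that every automorphism of $(D,S,\bar C)$ agrees on $S$ with an automorphism of $D$ that moves at most $s^5$ points.*

*Proof.* Assume $s\ge1$. By Theorem D, choose $c$ sets whose stabiliser in $\operatorname{Aut}(D)$ is $\operatorname{Aut}(T)$, for a tree structure $T$.

A *class* means a class of some $E_i$ in $T$. Any two classes are nested or disjoint. Call a class *large* if it has more than $s^4$ points, and *small* otherwise.

For distinct $x,y\in S$, let $P(x,y)$ be the $E_i$-class of $x$ for the least $i$ that separates $x$ from $y$. It is disjoint from $P(y,x)$. Let $Z$ be a uniformly random subset of $D$. If $P(x,y)$ is large, of size $p$, then
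$$\Pr\bigl[\,|Z\cap P(x,y)|=|Z\cap P(y,x)|\,\bigr]\le 2^{-p}\binom p{\lfloor p/2\rfloor}\le p^{-1/2}<s^{-2}.$$
Choose $Z$ for which none of these equalities holds, and use it as the last set of $\bar C$.

Let $g$ be an automorphism of $(D,S,\bar C)$. Then $g$ fixes setwise each large class $Q$ that meets $S$. To see this, take $x\in S\cap Q$ and suppose $y=gx\notin Q$. Then $P(x,y)\supseteq Q$ is large, and $g$ maps it onto $P(y,x)$. This contradicts the choice of $Z$.

Let $F$ be the union of the small classes that meet $S$. Then $S\subseteq F$, $|F|\le s^5$ and $gF=F$. Let $g'$ equal $g$ on $F$ and the identity elsewhere.

Each class $Q$ is contained in $F$, or is disjoint from $F$, or is large and meets $S$. In the first case $g'Q=gQ$. In the other two cases $g'Q=Q$. So $g'$ preserves each $E_i$. It also preserves the unary relations of $T$. Hence $g'\in\operatorname{Aut}(T)\le\operatorname{Aut}(D)$. ∎

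An *anchor* for a finite set $S\subseteq A$ is a tuple $\bar P=(U,S,\bar C)$ of $c+3$ finite sets, all contained in $U$, such that every automorphism of $A\langle\bar P\rangle$ agrees on $S$ with an automorphism of $A$.

**Lemma 4.2.** *Every finite subset $S$ of an $r$-ary structure $A$ has an anchor.*

*Proof.* Suppose not. For each finite $U\supseteq S$, Lemma 4.1 then gives an automorphism $g_U$ of the substructure on $U$ such that

- $g_U$ preserves $S$ and moves at most $|S|^5$ points, and
- $g_U|_S$ does not extend to an automorphism of $A$.

Extend $g_U$ by the identity to a permutation of $A$.

Fix an ultrafilter on the set of these $U$ that contains $\{U:a\in U\}$ for each $a\in A$. "Almost all" refers to this ultrafilter. Let $F$ be the set of points moved by $g_U$ for almost all $U$. Then $|F|\le|S|^5$.

Consider the digraph on $F$ with an arc $x\to g_Ux$ whenever $g_Ux\in F$. It is the same for almost all $U$. It is a disjoint union of directed cycles and directed paths, where a path may be a single vertex. Let $\pi$ be the permutation of $A$ that follows the cycles and fixes all other points.

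For almost all $U$, each non-trivial cycle of $\pi$ is a cycle of $g_U$, so $\pi$ commutes with $g_U$. Also, for almost all $U$, the map $g_U$ fixes $S\setminus F$ pointwise and so permutes $S\cap F$. Thus $\pi$ agrees with $g_U$ on $S$. We reach a contradiction by proving that $\pi\in\operatorname{Aut}(A)$.

Give the last vertex of each path weight 1, its predecessor weight 2, and so on. All other points of $A$ have weight 0. For each relation $R$, we prove
$$\bar a\in R\iff\pi\bar a\in R$$
by induction on the total weight of $\bar a$.

Choose $U$ with the properties just listed, such that $U$ contains the entries of $\bar a$ and $\pi\bar a$, and $g=g_U$ fixes the entries of $\bar a$ outside $F$. If the weight is zero, then $\pi\bar a=g\bar a$, and the equivalence holds. Otherwise $g\bar a$ has smaller weight, and
$$\bar a\in R\iff g\bar a\in R\iff \pi g\bar a\in R\iff g\pi\bar a\in R\iff\pi\bar a\in R.\qquad∎$$

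**Theorem 4.3.** *If there is a $K_r$-system between two $r$-ary structures $A,B$, then they are back-and-forth equivalent. In particular, they are elementarily equivalent, and they are isomorphic if both are countable.*

*Proof.* Adding all pairs $(\gamma\bar X,\bar Y)$, where $\bar X\sim\bar Y$ and $\gamma\in\operatorname{Aut}(A)$, gives another $K_r$-system. So assume that $\sim$ is closed under this operation.

Let $I$ consist of all maps $f|_S$ for which

- $\bar P$ is an anchor for $S$,
- $\bar P\sim\bar Q$, and
- $f:A\langle\bar P\rangle\to B\langle\bar Q\rangle$ is an isomorphism.

These are partial isomorphisms, and $I$ contains the empty map. Take $f|_S\in I$, with $\bar P=(U,S,\bar C)$, and let $a\in A$ and $b\in B$. We extend $f|_S$ within $I$ so that its domain contains $a$ and its range contains $b$.

Choose $a'$ with $(\bar P,a')\sim(\bar Q,b)$. For each of the finitely many $\theta\in\operatorname{Aut}A\langle\bar P\rangle$, choose $\gamma_\theta\in\operatorname{Aut}(A)$ that agrees with $\theta$ on $S$. Put
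$$S'=U\cup\{a'\}\cup\{\gamma_\theta(a):\theta\in\operatorname{Aut}A\langle\bar P\rangle\}.$$
Take an anchor $\bar P'$ for $S'$, and choose $\bar Q'$ with
$$(\bar P',\bar P,a')\sim(\bar Q',\bar Q,b).$$
This position has length $2c+7$, so its restriction is a $k_r$-system. Theorem 3.2 gives an isomorphism $f':A\langle\bar P'\rangle\to B\langle\bar Q'\rangle$ that sends $\bar P$ to $\bar Q$ and $a'$ to $b$.

The map $\theta=(f')^{-1}f$ is an automorphism of $A\langle\bar P\rangle$. Let $\gamma=\gamma_\theta$. Then $\gamma^{-1}\bar P'$ is an anchor for $\gamma^{-1}S'$, and $\gamma^{-1}\bar P'\sim\bar Q'$. So the restriction of $f'\gamma$ to $\gamma^{-1}S'$ belongs to $I$.

Its domain contains $S$, where it agrees with $f'\theta=f$. Its domain contains $a$, because $\gamma(a)\in S'$. Its range contains $f'(a')=b$. ∎

## 5. Games and logic

*Proof of Theorem A.* Consider $\mathbf G^{k+1}(G,H)$, with $k\ge2$ and with ∀ restricted to finite sets. Call a position *safe* if ∀ has no winning strategy from it. In a safe position neither (C1) nor (C2) holds, and ∃ can answer every move so that the position stays safe. Suppose the initial position is safe. We make two observations.

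*(i) Boolean combinations are preserved.* Suppose ∀ colours a finite set $t(\bar X)$ defined by a term in the other colours. By (C1), the only possible safe answer is $t(\bar Y)$. In particular, erasing a colour or copying a finite set to another colour preserves safety.

*(ii) Finite sizes are preserved* (compare [6]). Suppose some safe position has sets $X,Y$ of the same colour, on opposite sides, with $X$ finite and $|X|<|Y|$. Choose such a position with $|X|$ least. Let ∀ apply another colour to a set $Y'\subsetneq Y$ of size $|X|$. By (C1), a safe answer must be a proper subset of $X$. This contradicts minimality.

For tuples of at most $k$ finite sets, put $\bar X\sim\bar Y$ if they form a safe position when the remaining colours are unused. Condition (S1) follows from (i) and the symmetry between colours. Condition (S2) follows from safety and (ii). For (S3), copy $t(\bar X)$ to the spare colour and apply (i) and (ii). For (S4), note that a vertex coloured as a singleton is the only vertex with its palette, and use (C2).

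Thus $\sim$ is a $k$-system. If the digraphs are finite and $k=21$, Theorem 3.2 gives $G\cong H$. If they are countable and $k=42$, Theorem 4.3 gives $G\cong H$. ∎

A *set algebra over $A$* is a family $\mathcal S$ of subsets of $A$ that contains all finite subsets and is closed under $\cup,\cap,\setminus$. We regard it as a first-order structure with these operations, the constant $\emptyset$, and, for each relation $R$ of $A$, the relation
$$R^\exists(X_1,\dots,X_j)\iff R\cap(X_1\times\dots\times X_j)\ne\emptyset.$$

**Theorem 5.1.** *From a first-order sentence $\varphi$ about $r$-ary structures one can compute an $N_r$-variable sentence $\varphi^*$ such that, for every $A$ and every set algebra $\mathcal S$ over $A$,*
$$A\models\varphi\iff\mathcal S\models\varphi^*.$$

*Proof.* We may assume that the signature is finite. Up to isomorphism, set algebras are the models of a finite theory $\Theta$. This theory says that the algebra is an atomic generalised Boolean algebra, and that $R^\exists(\bar x)$ holds exactly when it holds of some atoms $a_i\le x_i$. The structure $A$ is recovered on the atoms. So $\varphi$ translates into a sentence $\varphi^{\rm at}$ about set algebras.

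The $N_r$-variable sentences are closed under Boolean connectives. By the usual compactness argument, $\varphi^{\rm at}$ is equivalent modulo $\Theta$ to one of them, provided that any two models of $\Theta$ that agree on all of them also agree on $\varphi^{\rm at}$.

Take two such models. After passing to elementary extensions, assume they are $\omega$-saturated set algebras over $A$ and $B$. For $j\le K_r$ and $j$-tuples of finite sets, put $\bar X\sim\bar Y$ if the tuples satisfy the same formulas $\psi(x_1,\dots,x_j)$ written with the variables $x_1,\dots,x_{N_r}$. We check that this is a $K_r$-system.

Condition (S1) follows by permuting variables and using equality. Condition (S4) is immediate.

For (S3), define formulas with two alternating variables by
$$\mu_0(x):\ x=x,\qquad \mu_{n+1}(x):\ \exists y\,(y\subsetneq x\wedge\mu_n(y)).$$
As observed in [7], $\mu_n(x)$ says that $|x|\ge n$. With the spare variable $z=x_{N_r}$, the formula $\exists z\,(z=t(\bar x)\wedge\mu_n(z))$ says that $|t(\bar x)|\ge n$. This gives (S3).

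For (S2), the set of $N_r$-variable formulas true of $(\bar X,X)$ is finitely satisfiable over $\bar Y$. By saturation, some $Y$ realises it. The formulas $\mu_n$ show that $Y$ is finite. The other direction is symmetric.

Theorem 4.3 now gives $A\equiv B$, as required. To compute $\varphi^*$, enumerate proofs from $\Theta$ until one shows that $\varphi^{\rm at}$ is equivalent to an $N_r$-variable sentence. ∎

*Proof of Theorem B.* Both the power set of $A$ and the family of its finite subsets are set algebras. Each atomic formula of $\varphi^*$ can be written in ordinary monadic second-order syntax with at most $r$ individual variables and no further set variables. ∎

## 6. Relation algebras

The atom structure $\operatorname{At}\mathfrak A$ of an atomic relation algebra is the 3-ary structure on its atoms with the relations
$$a\le1',\qquad \breve a=b,\qquad c\le a;b.$$
A representation is *complete* if it preserves all existing joins. We use these standard results.

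- RRA is a variety (Tarski; see [10, Chapter 3]).
- A relation algebra is representable if and only if its canonical extension is completely representable (Monk; see [10, Chapter 3]).
- There is a computable sequence $\lambda_0,\lambda_1,\dots$ of first-order sentences about atom structures, the *Lyndon conditions*, with the following property. A relation algebra is elementarily equivalent to a completely representable one if and only if it is atomic and its atom structure satisfies every $\lambda_n$ ([9] and [10, Chapter 11], following [12]).

*Proof of Theorem C.* Identify each element of an atomic relation algebra with the set of atoms below it. This gives a set algebra over $\operatorname{At}\mathfrak A$. Converse and composition are completely additive, so its three relations $R^\exists$ are defined by
$$x\cdot1'\ne0,\qquad \breve x\cdot y\ne0,\qquad (x;y)\cdot z\ne0.$$
These formulas introduce no new variables. The first assertion therefore follows from Theorem 5.1, since $N_3=61$.

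The relation algebra axioms and atomicity can be expressed together by a three-variable sentence $\alpha$.

For (1), let $\varphi$ describe the given finite atom structure up to isomorphism. A finite relation algebra is determined by its atom structure, so $\alpha\wedge\varphi^*$ defines the algebra.

For (2), take $\Lambda=\{\alpha\}\cup\{\lambda_n^*:n<\omega\}$.

For (3), if $\mathfrak A$ is representable, then its canonical extension $\mathfrak A^+$ is completely representable and so satisfies $\Lambda$. Conversely, suppose $\mathfrak A^+\models\Lambda$. Then $\mathfrak A^+$ is elementarily equivalent to a representable algebra. Since RRA is a variety, $\mathfrak A^+$ and its subalgebra $\mathfrak A$ are representable. Finally, a finite algebra is isomorphic to its canonical extension. ∎
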